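\documentclass[secthm]{elsart}
\usepackage{amsmath, amssymb, latexsym}
\newcommand{\bbbn}{\mathbb{N}}
\newcommand{\leqct}{\leq_{\rm ct}}
\newcommand{\eqct}{=_{\rm ct}}
\newcommand{\infct}{<_{\rm ct}}
\newcommand{\words}{{\bf 2}^*}
\newcommand{\weak}{{\rm wk}}
\newcommand{\strong}{{\rm st}}
\newcommand{\rev}{{\rm rev}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\kmax}[1]{K^{#1}_{\max}}
\newcommand{\kmin}[1]{K^{#1}_{\min}}
\newcommand{\kjump}{K^{\emptyset',D}}
\newcommand{\capa}{{\rm cap}}
\begin{document}
\begin{frontmatter}
\title{Exact comparison of the Kolmogorov complexities\\
$\kmax{}$, $\kmin{}$ on computable partial orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\tableofcontents
\begin{abstract}
Ferbus-Zanda and Grigorieff attached complexities $\kmax{\D}$,
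$\kmin{\D}$ to every computable partial order $\D$ on a set $D$ and
proved three hierarchy theorems about them. We sharpen all three.
\\
For two arbitrary computable orders $\cP,\cQ$ on $D$, we show that
$\kmax{\cP}\leq\kmax{\cQ}+O(1)$ if and only if the chains of $\cQ$
have bounded width in $\cP\cap\cQ$. Otherwise the gap has at least
busy beaver growth. For nested orders, the two conditions of
Ferbus-Zanda and Grigorieff turn out to be exactly complementary,
which answers their question.
\\
For every order with arbitrarily long chains, we determine with
logarithmic precision all simultaneous values of $\kjump$,
$\kmax{\D}$, $\kmin{\D}$, $K^D$. We also characterize, with constant
precision, the monotone computable bounds for $K^D$ in terms of
$\kmax{\D}$, $\kmin{\D}$. In particular,
$K^D\leq\kmax{\D}+\kmin{\D}+\frac12\log\kmax{\D}
+\frac12\log\kmin{\D}+O(1)$, and $\frac12$ is optimal for each such
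order.
\end{abstract}
\end{frontmatter}
%
\section{Introduction}
\label{s:intro}
%
\subsection{Programs which may revise their output:
how much does the rule for revisions matter?}
%
Suppose that a program describes an object by displaying finitely many
guesses, the last of which is right, and that it never has to announce
the last one. The length of a shortest description depends on which
revisions are allowed. Here are two examples.
\\\indent- A guess for a word may be revised by appending letters or,
more liberally, by moving to any lexicographically larger word.
\\\indent- A guess for an integer may be revised upwards only, or
downwards only. From one program of each kind we recover the integer
in finite time, by waiting until their guesses agree.
\medskip\\
In each case the rule is a computable partial order $\D$ on a set $D$.
The least length of a program for $d$ is written $\kmax{\D}(d)$ when
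guesses go up and $\kmin{\D}(d)$ when they go down
(cf. \S\ref{ss:def}). The examples suggest two questions.
{\em When does one rule give descriptions as short as another one?
Which values can the resulting complexities take on a single object?}
%
\subsection{The known hierarchy theorems}
\label{ss:known}
%
A prefix-free complexity for unending computations on monotone machines
is studied in Becher, Figueira, Nies \& Picchi, 2005 \cite{bfnp}.
The setting of a general order is due to Ferbus-Zanda \& Grigorieff,
2006 \cite{fg}. They compare $\kmax{\D},\kmin{\D}$ with plain
complexity $K^D$ and its relativization $\kjump$ in three theorems
(\cite{fg}, \S4.1; for notations, cf. \S\ref{ss:notation}).
\medskip\\
The first one gives $\kjump\infct\inf(\kmax{\D},\kmin{\D})$ and
\begin{equation}\label{eq:old}
K^D\leqct(\kmax{\D}+\log\kmax{\D})+(\kmin{\D}+\log\kmin{\D}).
\end{equation}
By the second one, $\kmax{\D}\eqct\kmin{\D}\eqct K^D$ when the chains
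of $\D$ have bounded size. When they do not, neither of
$\kmax{\D},\kmin{\D}$ computably bounds the other one or $K^D$.
\medskip\\
The third one concerns a ``strong'' order $\D_\strong$ which extends a
``weak'' order $\D_\weak$, and the following conditions.
\begin{enumerate}
\item[$(*)$]
There are arbitrarily large finite sets which are both strong chains
and weak antichains.
\item[$(**)$]
For some $k$, to each partial computable $f:\words\times\bbbn\to D$
which is $\D_\strong$-increasing in $t$ one can associate $k$ partial
computable functions $f_i$, $\D_\weak$-increasing in $t$, with
$\{f(p,t):t\in\bbbn\}=\bigcup_i\{f_i(p,t):t\in\bbbn\}$ for all $p$.
\end{enumerate}
Under $(*)$ the weak complexities have no computable bound in terms of
the strong ones. Under $(**)$ the weak and strong complexities agree
up to a constant. Whether the failure of $(*)$ implies $(**)$ is left
open in \cite{fg}, \S4.2.
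\medskip\\
For the usual order on $\bbbn$, the same authors \cite{fg2} strengthen
the separations in another direction: witnesses are found inside
prescribed infinite sets, and relative to oracles. We know of no
earlier criterion for a general pair of orders, nor of any result on
the optimality of (\ref{eq:old}).
%
\subsection{Main theorems}
%
The first theorem (Thm.\ref{thm:comparison}) settles the comparison of
any two computable orders $\cP,\cQ$ on $D$, nested or not. Let
$w(\cP|\cQ)$ be the supremum of the sizes of the chains of $\cQ$ which
are antichains of $\cP\cap\cQ$. Then
$$
\kmax{\cP}\leqct\kmax{\cQ}\ \Leftrightarrow\ w(\cP|\cQ)<\infty ,
$$
and when this fails the gap has at least busy beaver growth. The
theorem includes a pointwise bound on $\kmax{\cP}-\kmax{\cQ}$ with
optimal leading coefficient. For nested orders, exactly one of $(*)$
and $(**)$ holds (Cor.\ref{cor:nested}).
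\medskip\\
The second theorem (Thm.\ref{thm:profile}) replaces separations by a
description of all joint values. If $\D$ has arbitrarily long chains
then, with logarithmic precision, the values of
$(\kjump,\kmax{\D},\kmin{\D},K^D)$ are exactly the $(e,a,b,c)$ with
$$
e\leq\min(a,b)\ \ ,\ \ \max(a,b)\leq c\leq a+b .
$$
This is proved for towers of orders, so that it also covers the prefix
and lexicographic orders on words taken together.
\medskip\\
The third theorem (Thm.\ref{thm:remainder}) deals with the logarithmic
terms. It tells which monotone computable functions can replace the
right-hand side of (\ref{eq:old}). Both logarithms can be halved, and
no smaller common coefficient works for any order with arbitrarily
long chains.
\medskip\\
The combinatorial results on on-line chain partitions that we use are
those of Kierstead, 1981 \cite{kierstead}, and Felsner, 1997
\cite{felsner} (cf. \S\ref{ss:online}). In particular, the answer to
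the question about $(**)$ is a short application of Kierstead's
theorem. Our main tool for lower bounds (Lemma \ref{l:window}) develops
the diagonalization of \cite{fg}, \S4.7, into a counting game of the
kind surveyed by Muchnik, Mezhirov, Shen \& Vereshchagin, 2010
\cite{games}.
%
\subsection{Suprema and infima of complexities}
%
In \S\ref{s:complements} we ask whether the first theorem extends to
several orders. A criterion of the same kind tells when one complexity
is computably bounded by a supremum of others. For infima the
dichotomy breaks down: the growth of $\inf(\kmax{\cP},\kmin{\cP})$ in
terms of $\kmax{\cQ}$ can follow any strictly increasing computable
function, and it is not determined by the isomorphism type of the pair
of orders (Thm.\ref{thm:inf}).
%
\subsection{Notations}
\label{ss:notation}
%
1. We write $f\leqct g$ if $f-g$ is bounded above, $f\eqct g$ if
$|f-g|$ is bounded, and $f\infct g$ if $f\leqct g$ holds but
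$f\eqct g$ does not. Logarithms are binary and $\log0=0$. Constants in
$O(\cdot)$ may depend on the orders under consideration.
\medskip\\
2. $\words$ is the set of binary words. $K$ and $H$ are the plain and
prefix-free complexities of words, integers and tuples
(cf. Li \& Vit\'anyi \cite{livitanyi}). For $i\geq1$ we have
$H(i)\leq\log i+2\log\log(i+1)+O(1)$.
\medskip\\
3. {\em [Busy beaver]\ }
$B(n)=\max(\{0\}\cup\{m\in\bbbn:K(m)\leq n\})$. This function
eventually exceeds every total computable function.
\medskip\\
4. {\em [Orders]\ }
$D$ is a set with a fixed bijection $\bbbn\to D$, through which
computability on $D$ is understood. A {\em computable order} $\cP$ is
a decidable strict partial order $<_\cP$ on $D$. We write $\cP^\rev$
for its reverse, $\cP\cap\cQ$ for the intersection of two orders and
$\cE$ for the empty order. The {\em width} of an ordered set is the
supremum of the sizes of its antichains.
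%
%
\section{Kolmogorov complexities $\kmax{\cP}$, $\kmin{\cP}$}
\label{s:Kmax}
%
\subsection{Optimal functions and their approximations}
\label{ss:def}
%
The material of this subsection comes from \cite{fg}.
\begin{defn}
A partial function $f(x,t)$ with values in $D$ is $\cP$-increasing if
$f(x,t)\leq_\cP f(x,t')$ whenever $t\leq t'$ and both sides are
defined. In that case $({\max}^\cP f)(x)$ is the greatest value of
$t\mapsto f(x,t)$ if the set of these values is finite and non empty.
It is undefined otherwise.
\end{defn}
Consider the functions $\max^\cP f:\words\to D$ with $f$ partial
computable and $\cP$-increasing. By the invariance theorem
(\cite{fg}, \S3.3), one of them, say $U^\cP$, has shortest programs
which are at most a constant longer than those of any other one.
\begin{defn}
$\kmax{\cP}(d)=\min\{|p|:U^\cP(p)=d\}$ and
$\kmin{\cP}=\kmax{\cP^\rev}$.
\end{defn}
For the empty order the above functions are just the partial computable
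ones, so we may take $K^D=\kmax{\cE}$.
\begin{prop}[\cite{fg}, \S4.4--4.6]\label{p:basic}
Let $\cP,\cQ$ be computable orders.
\\
1. $\kjump\leqct\kmax{\cP}\leqct K^D$, and $\kmax{\cP}$ is computable
in $\emptyset'$.
\\
2. If $\cQ$ extends $\cP$ then $\kmax{\cQ}\leqct\kmax{\cP}$.
\end{prop}
Write $U^\cP=\max^\cP f$. The {\em guess} $U^\cP_s(p)$ of program $p$
at stage $s$ is the greatest of the values $f(p,t)$, $t\leq s$, which
are computed within $s$ steps, if there is any. One can decide whether
the guess exists and compute it. It is $\cP$-increasing in $s$, and if
$U^\cP(p)=d$ then $U^\cP_s(p)=d$ for all large $s$.
%
\subsection{Upper bounds: programs with parameters}
%
\begin{lem}\label{l:param}
Let $h(y,p,t)$ be partial computable and $\cP$-increasing in $t$, where
$y$ is a tuple of integers and $p\in\words$. If
$d=({\max}^\cP h)(y,p)$ then
$$
\kmax{\cP}(d)\leq|p|+H(y)+O(1).
$$
\end{lem}
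\begin{pf}
Set $f(up,t)=h(y,p,t)$ whenever $u$ is a program for $y$ on the optimal
prefix-free machine. A word has at most one such factorization $up$,
so $f$ is partial computable and $\cP$-increasing. Now use the
optimality of $U^\cP$.
\qed\end{pf}
We shall often let $p$ encode a label from a list of $N$ labels
computable from $y$. The bound is then $\log N+H(y)+O(1)$.
%
\subsection{Lower bounds: moving windows}
%
\begin{defn}
A sequence of windows is a finite sequence $W_0,\ldots,W_{R-1}$ of
pairwise disjoint non empty finite subsets of $D$. Relative to it, the
capacity $\capa(\cP)$ is the largest $m$ for which there are
$r_1<\ldots<r_m$ and $x_i\in W_{r_i}$ with $x_1<_\cP\ldots<_\cP x_m$.
\end{defn}
Thus $1\leq\capa(\cP)\leq R$ and $\capa(\cE)=1$.
\begin{lem}[Window lemma]\label{l:window}
Fix computable orders $\cP_1,\ldots,\cP_m$. Given windows
$W_0,\ldots,W_{R-1}$, thresholds $n_1,\ldots,n_m\in\bbbn$ and an
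integer $\theta$ such that
$$
\sum_{\ell=1}^m2^{n_\ell}\,\capa(\cP_\ell)\leq R\,\theta ,
$$
one can compute, uniformly in these data, a non decreasing sequence
$(r(s))_{s\in\bbbn}$ in $\{0,\ldots,R-1\}$ with the following property.
Fewer than $\theta$ elements $d$ of $W_{\lim r(s)}$ satisfy
$\kmax{\cP_\ell}(d)<n_\ell$ for some $\ell$.
\end{lem}
We call $W_{r(s)}$ the {\em current window} at stage $s$ and
$W_{\lim r(s)}$ the {\em final window}.
\begin{pf}
Let $r(0)=0$. Say that stage $s$ is {\em crowded} if at least $\theta$
elements of $W_{r(s)}$ are of the form $U^{\cP_\ell}_s(p)$ with
$|p|<n_\ell$. Let $r(s+1)=r(s)+1$ if $s$ is crowded and $r(s)<R-1$, and
$r(s+1)=r(s)$ otherwise.
\\
Suppose the conclusion fails. Then all large stages are crowded. Hence
the limit is $R-1$ and there are crowded stages $s_0<\ldots<s_{R-1}$
with $r(s_i)=i$. So there are at least $R\theta$ triples $(i,\ell,p)$
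such that $|p|<n_\ell$ and $U^{\cP_\ell}_{s_i}(p)\in W_i$.
\\
Since guesses increase and windows are disjoint, a given pair
$(\ell,p)$ occurs in at most $\capa(\cP_\ell)$ triples. Their number is
therefore at most
$\sum_\ell(2^{n_\ell}-1)\capa(\cP_\ell)<R\theta$, a contradiction.
\qed\end{pf}
%
%
\section{Main theorems: comparison, profiles and remainders}
\label{s:main}
%
\subsection{The three theorems}
\label{ss:statements}
%
All statements are collected here. The theorems are proved in
\S\ref{ss:finite} to \ref{ss:remainder}.
\begin{defn}
A bad chain for $(\cP,\cQ)$ is a finite sequence
$d_1<_\cQ\ldots<_\cQ d_m$ such that $d_i\not<_\cP d_j$ for all $i<j$.
We let $w(\cP|\cQ)$ be the supremum of the lengths of bad chains. For
$d\in D$, we let $w_d$ be the supremum of the lengths of those with
$d_m\leq_\cQ d$.
\end{defn}
\begin{thm}[Comparison theorem]\label{thm:comparison}
Let $\cP,\cQ$ be computable orders on $D$.
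\\
1. For all $d$ such that $w_d$ is finite,
$$
\kmax{\cP}(d)\leq\kmax{\cQ}(d)+2\log w_d+2\log\log(w_d+1)+O(1).
$$
In particular, if $w(\cP|\cQ)<\infty$ then
$\kmax{\cP}\leqct\kmax{\cQ}$.
\medskip\\
2. Suppose $w(\cP|\cQ)=\infty$. Then
\begin{enumerate}
\item[i.]
for all $a\leq b$ there is $d$ such that $\kmax{\cQ}(d)-a$ and
$\kmax{\cP}(d)-b$ both lie between $0$ and $H(a,b)+O(1)$,
\item[ii.]
for all $n$ there is $d$ with $\kmax{\cQ}(d)\leq n+O(1)$ and
$\kmax{\cP}(d)\geq B(n)$.
\end{enumerate}
3. The coefficient $2$ of $\log w_d$ in Point 1 cannot be lowered, even
for nested orders. Namely, there are $\cP$, an extension $\cQ$ of
$\cP$ and elements $d_k$ such that
$$
w_{d_k}\leq2^k\ \ ,\ \
\kmax{\cP}(d_k)\geq\kmax{\cQ}(d_k)+2k-O(\log k).
$$
\end{thm}
\begin{cor}\label{cor:equiv}
For computable orders $\cP,\cQ$ on $D$, conditions i--iv are
equivalent:
\begin{enumerate}
\item[i.] $w(\cP|\cQ)<\infty$,
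\item[ii.] $\kmax{\cP}\leqct\kmax{\cQ}$,
\item[iii.] $\kmax{\cP}\leq\alpha\circ\kmax{\cQ}$ for some total
computable $\alpha$,
\item[iv.] $\kmin{\cP}\leqct\kmin{\cQ}$.
\end{enumerate}
\end{cor}
\begin{pf}
Point 1 gives $i\Rightarrow ii$, and $ii\Rightarrow iii$ is clear. In
iii we may take $\alpha$ non decreasing. If i failed, Point 2 would
then give $B(n)\leq\alpha(n+O(1))$, which is impossible. Finally,
$i\Leftrightarrow iv$ follows from
$w(\cP^\rev|\cQ^\rev)=w(\cP|\cQ)$.
\qed\end{pf}
Both $w(\cE|\D)$ and $w(\D^\rev|\D)$ equal the supremum of the sizes of
the chains of $\D$, so the second hierarchy theorem of \cite{fg} is a
special case. For an example with non nested orders, cut $\bbbn$
computably into finite intervals. Let $\cQ$ be the usual order and
obtain $\cP$ by reversing each interval. Then
$\kmax{\cP}\eqct\kmax{\cQ}$ if the intervals have bounded size, and
otherwise neither complexity computably bounds the other.
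\medskip\\
The next statement, proved in \S\ref{ss:nested}, completes the third
hierarchy theorem of \cite{fg}.
\begin{cor}\label{cor:nested}
Let $\D_\strong,\D_\weak$ be computable orders, the first extending the
second. Then
$$
\neg(*)\ \Leftrightarrow\ (**)\ \Leftrightarrow\
\kmax{\D_\strong}\eqct\kmax{\D_\weak}\ \Leftrightarrow\
\kmin{\D_\strong}\eqct\kmin{\D_\weak}.
$$
\end{cor}
We now turn to joint values.
\begin{defn}\label{def:tower}
1. A tower is a sequence of computable orders $\D_\ell=(D,<_\ell)$,
$1\leq\ell\leq k$, each of which extends the next one. It is rich if,
for every $N$, there is an injection $z:\{0,\ldots,N-1\}^k\to D$ such
that, for all $\ell,u,u'$,
$$
z(u)<_\ell z(u')\ \Leftrightarrow\
u\mbox{ is lexicographically before }u'
\mbox{ and }u_m=u'_m\mbox{ for all }m<\ell .
$$
2. The profile of $d\in D$ is
$$
\pi(d)=\big(\kjump(d),\ \kmax{\D_1}(d),\ldots,\kmax{\D_k}(d),\
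\kmin{\D_1}(d),\ldots,\kmin{\D_k}(d),\ K^D(d)\big).
$$
3. $\cC_k$ is the set of
$(e,a_1,\ldots,a_k,b_1,\ldots,b_k,c)\in\bbbn^{2k+2}$ such that
$$
e\leq a_1\leq\ldots\leq a_k\leq c\ \ ,\ \
e\leq b_1\leq\ldots\leq b_k\leq c\ \ ,\ \ c\leq a_1+b_1 .
$$
\end{defn}
{\em For $k=1$, richness just says that the order has arbitrarily long
chains.}
\begin{thm}[Profile theorem]\label{thm:profile}
Let $\D_1,\ldots,\D_k$ be a rich tower.
\\
1. For every $v\in\cC_k$ there is $d\in D$ such that all coordinates of
$\pi(d)-v$ lie between $0$ and $H(v)+O(1)$.
\\
2. For every $d\in D$ there is $v\in\cC_k$ such that all coordinates of
$\pi(d)-v$ have absolute value at most $\log K^D(d)+O(1)$.
\end{thm}
Note that $H(v)=O(\log(c+2))$. So, with logarithmic precision, the
inequalities defining $\cC_k$ are the only constraints on these
complexities, linear or not. For instance, $v=(n,n,n,2n)$ gives objects
for which $\kmax{\D}$ and $\kmin{\D}$ are both about half of $K^D$,
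while oracle $\emptyset'$ brings no substantial further saving.
\begin{cor}
Let $\prec$ be a computable order on an alphabet $\Sigma$, neither
empty nor total, and let $<$ be a computable total extension of it.
Theorem \ref{thm:profile} applies to the tower on $\Sigma^*$ formed by
the lexicographic order of $<$, the lexicographic order of $\prec$ and
the prefix order.
\end{cor}
\begin{pf}
Take letters $\alpha\prec\beta$ and $\prec$-incomparable letters
$\gamma<\delta$. The words
$z(u_1,u_2,u_3)=\delta^{u_1}\gamma\,\beta^{u_2}\alpha^{u_3+1}$ witness
richness.
\qed\end{pf}
The last theorem has constant precision. Its hypothesis
$J(a,b)\geq\max(a,b)$ is harmless, since
$\kmax{\D},\kmin{\D}\leqct K^D$.
\begin{thm}[Remainder theorem]\label{thm:remainder}
Let $\D$ be a computable order. Let $J:\bbbn^2\to\bbbn$ be computable
and non decreasing in each argument, with $J(a,b)\geq\max(a,b)$. Set
$$
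N_J(n)=\sum_{J(a,b)\leq n}2^{a+b}.
$$
1. If $N_J(n)=O(2^n)$ then $K^D\leqct J(\kmax{\D},\kmin{\D})$.
\\
2. If $\D$ has arbitrarily long chains then the converse holds.
\end{thm}
Point 1 is a counting form of the lemma in \cite{fg}, \S4.3. The new
part is Point 2.
\begin{cor}\label{cor:half}
1. For every computable order $\D$,
$$
K^D\leqct(\kmax{\D}+\tfrac12\log\kmax{\D})
        +(\kmin{\D}+\tfrac12\log\kmin{\D}).
$$
2. Suppose $\D$ has arbitrarily long chains and let
$S=\kmax{\D}+\kmin{\D}$. For computable non decreasing
$h:\bbbn\to\bbbn$, we have $K^D\leqct S+h(S)$ if and only if
$\log\leqct h$. In particular, $K^D\leqct S$ is false, and
$\frac12$ cannot be replaced by a smaller constant in Point 1.
\end{cor}
\begin{pf}
1. Let $J(a,b)=a+b+\lceil\frac12\log((a+1)(b+1))\rceil$ and $n\geq1$.
The terms of $N_J(n)$ with $a,b<n/2$ have sum $O(2^n)$. A term with
$b\geq n/2$ satisfies
$$
2^{a+b}\leq2^n\,((a+1)\,n/2)^{-1/2}.
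$$
For fixed $a$ these terms are distinct powers of $2$, so their sum is
at most twice this bound. As $\sum_{a\leq n}(a+1)^{-1/2}=O(\sqrt n)$,
the total is $O(2^n)$. The case $a\geq n/2$ is symmetric.
\\
2. Sufficiency follows from Point 1. For necessity, let
$J(a,b)=a+b+h(a+b)$. Then $N_J(s+h(s))\geq(s+1)2^s$, so that
$N_J(n)=O(2^n)$ forces $s+1=O(2^{h(s)})$. For the last assertion, take
$h(s)=\lceil2\lambda\log s\rceil$ with $\lambda$ rational and
$0\leq\lambda<\frac12$.
\qed\end{pf}
%
%
\subsection{On-line versions of Dilworth's theorem}
\label{ss:online}
%
In the on-line chain partition game, a presenter reveals an ordered set
one point at a time, each point with its relations to the earlier ones.
The other player colours each point at once and for good, and every
colour class must be a chain. The presentation is {\em up-growing} if
no point is below an earlier one.
\begin{thm}[Kierstead, 1981 \cite{kierstead}]\label{thm:kierstead}
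For each $w$ there is a computable colouring strategy which uses at
most $(5^w-1)/4$ colours on all presentations of width at most $w$.
\end{thm}
\begin{thm}[Felsner, 1997 \cite{felsner}]\label{thm:felsner}
Consider up-growing presentations.
\\
1. There is a computable colouring strategy which, for every $w$, uses
only the colours $1,\ldots,\binom{w+1}{2}$ as long as the width is at
most $w$.
\\
2. For every $w$, the presenter has a strategy which keeps the width at
most $w$ and forces the use of at least $\binom{w+1}{2}$ colours.
\end{thm}
We need the fact that the strategy in Point 1 does not depend on $w$.
So we recall the argument of Agarwal \& Garg, 2005 \cite{agarwal}
(see also the survey \cite{survey}).
\medskip\\
\noindent{\bf Proof of Point 1.}
The top elements of the colour classes are kept partitioned into
antichains $F_1,F_2,\ldots$, initially empty, with $|F_j|\leq j$. When
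$x$ arrives, take the least $j$ such that $F_j$ has an element below
$x$ or $|F_j|<j$. If $F_j$ has an element below $x$, remove one such
element from $F_j$ and give its colour to $x$. Otherwise give $x$ the
least unused colour. In both cases we now have $|F_j|\leq j-1$.
\\
If $j=1$, set $F_1=\{x\}$. If $j>1$, replace $(F_{j-1},F_j)$ by
$(F_j,F_{j-1}\cup\{x\})$. By minimality of $j$, and since $x$ is below
no earlier point, the new $F_j$ is an antichain with exactly $j$
elements. So the invariant is kept, and $j$ is at most the current
width $w$. Hence only $F_1,\ldots,F_w$ can be non empty, and at most
$1+\ldots+w$ colours are in use.
\hfill$\Box$
%
%
\subsection{If bad chains are bounded: proof of Point 1 of
Theorem \ref{thm:comparison}}
\label{ss:finite}
%
Given $p$, list the successive distinct guesses $U^\cQ_s(p)$ as
$x_0<_\cQ x_1<_\cQ\ldots$ With the order $\cP\cap\cQ$, this is an
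up-growing presentation, computable from $p$. Colour it by Point 1 of
Theorem \ref{thm:felsner}. Let $h(i,p,t)=x_t$ if $x_t$ exists and has
colour $i$, and leave it undefined otherwise. Then $h$ is partial
computable and $\cP$-increasing in $t$.
\\
Let $p$ be a shortest program with $U^\cQ(p)=d$. Its list is finite
and ends with $d$. Every $(\cP\cap\cQ)$-antichain in the list is a bad
chain whose elements are $\leq_\cQ d$. So the colour $i$ of $d$
satisfies $i\leq\binom{w_d+1}{2}\leq w_d^2$. Since
$d=({\max}^\cP h)(i,p)$, Lemma \ref{l:param} gives
$$
\kmax{\cP}(d)\leq|p|+H(i)+O(1)
\leq\kmax{\cQ}(d)+2\log w_d+2\log\log(w_d+1)+O(1).
$$
\hfill$\Box$
%
%
\subsection{If bad chains are unbounded: proof of Point 2 of
Theorem \ref{thm:comparison}}
%
i. Given $a\leq b$, search for a bad chain of length $2^{b+1}$. Cut it
into $R=2^{b-a}$ consecutive windows of size $\theta=2^{a+1}$. Since
the chain is bad, $\capa(\cP)=1$, whence
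$$
2^b\,\capa(\cP)+2^a\,\capa(\cQ)\leq2^b+2^aR=R\,\theta .
$$
By Lemma \ref{l:window}, some $d$ in the final window has
$\kmax{\cP}(d)\geq b$ and $\kmax{\cQ}(d)\geq a$.
\\
One computes $d$ from $(a,b)$ and its rank in the chain, so
$\kmax{\cP}(d)\leq b+H(a,b)+O(1)$. Let $i<2^{a+1}$ be the rank of $d$
in its window. The element of rank $i$ in the current window is
$\cQ$-increasing with the stage and eventually equals $d$. So
Lemma \ref{l:param} gives $\kmax{\cQ}(d)\leq a+H(a,b)+O(1)$.
\medskip\\
ii. When $a=0$, the rank $i$ is a single bit. The above approximation
can be run from this bit followed by a plain program for $b$. Hence
$\kmax{\cQ}(d)\leq K(b)+O(1)$. Take $b=B(n)$.
\hfill$\Box$
\begin{rem}
The rate $B$ cannot be improved in general. Let $\cQ=(\bbbn,>)$ and
$\cP=\cE$, so that $w(\cP|\cQ)=\infty$. If $\kmax{\cQ}(d)\leq n$, the
first guess of a shortest program for $d$ is an integer $m\geq d$ with
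$K(m)\leq n+O(1)$. Hence
$\kmax{\cP}(d)\leq d+O(1)\leq B(n+O(1))+O(1)$.
\end{rem}
%
%
\subsection{The coefficient $2$: proof of Point 3 of
Theorem \ref{thm:comparison}}
%
1. {\em The orders.}
Let $k\geq1$ and $w=2^k$. As colours we use the set $\Pi$ of binary
words of length $<2k-1$, so that $|\Pi|<\binom{w+1}{2}$. We claim that
there are a finite non empty prefix closed set $T_k$ of sequences of
colours, and a strict order $\prec$ on $T_k$ included in the prefix
order, such that
\begin{enumerate}
\item[i.]
the set of prefixes of any $\sigma\in T_k$ has $\prec$-width at most
$w$,
\item[ii.]
if $\sigma\in T_k$, $p\in\Pi$, and $\tau\prec\sigma$ for every $\tau$
such that $\tau^\frown p$ is a prefix of $\sigma$, then
$\sigma^\frown p\in T_k$.
\end{enumerate}
Indeed, fix the presenter's strategy from Point 2 of
Theorem \ref{thm:felsner}. Let $T_k$ be the tree of all sequences of
legal replies with colours in $\Pi$. Identify $\sigma\in T_k$ with the
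point presented after the replies $\sigma$. For a proper prefix $\tau$
of $\sigma$, let $\tau\prec\sigma$ mean that $\tau$ is below $\sigma$
in that play. Then i and ii hold. The tree has no infinite branch
since $\Pi$ is too small, so it is finite by K\"onig's lemma.
\\
All these requirements are decidable, so a suitable $(T_k,\prec)$ can
be found from $k$ by search. Let $D$ be the disjoint union of the
$T_k$'s. On each $T_k$ let $\cQ$ be the prefix order and $\cP$ be
$\prec$. Points of different trees are incomparable. By i, we have
$w_d\leq2^k$ on $T_k$.
\medskip\\
2. {\em The element $d_k$.}
Start at the root of $T_k$. Suppose we are at $\sigma$ at stage $s$. If
$U^\cP_s(p)=\sigma$ for some $p\in\Pi$, move to $\sigma^\frown p$ for
the first such $p$. Otherwise stay at $\sigma$.
\\
Such a move remains inside $T_k$. For if $\tau^\frown p$ is a prefix of
$\sigma$, then $\tau$ was an earlier guess of $p$, so that
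$\tau\prec\sigma$, and ii applies. Therefore the walk stops at some
node $d_k$. No $p\in\Pi$ has $U^\cP(p)=d_k$, hence
$\kmax{\cP}(d_k)\geq2k-1$. The walk is $\cQ$-increasing and computable
from $k$, hence $\kmax{\cQ}(d_k)\leq H(k)+O(1)$.
\hfill$\Box$
%
%
\subsection{$(**)$ is the negation of $(*)$: proof of
Corollary \ref{cor:nested}}
\label{ss:nested}
%
Condition $(*)$ says that $w=w(\D_\weak|\D_\strong)$ is infinite. By
Corollary \ref{cor:equiv} and Proposition \ref{p:basic}, each of the
two equalities is equivalent to $\neg(*)$.
\medskip\\
$(**)\Rightarrow\neg(*)$. This is noted in \cite{fg}. Apply $(**)$ to
an $f$ such that every finite strong chain is the range of some
$f(p,\cdot)$. Each such chain is then a union of $k$ weak chains, so
$w\leq k$.
\medskip\\
$\neg(*)\Rightarrow(**)$. Let $k=(5^w-1)/4$ and let $f$ be as in
$(**)$. Given $p$, enumerate the values of $f(p,\cdot)$ without
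repetition. They form a strong chain, so their width for the weak order
is at most $w$. As $f$ is partial, this presentation need not be
up-growing, and we colour it by Theorem \ref{thm:kierstead}. Let
$f_i(p,t)=f(p,t)$ if this value is defined and has colour $i$, and
leave it undefined otherwise.
\\
The $f_i$'s are partial computable, and the ranges of the
$f_i(p,\cdot)$ have the required union. Suppose $t<t'$ and
$f_i(p,t),f_i(p,t')$ are defined and distinct. They are weakly
comparable and $f_i(p,t)<_\strong f_i(p,t')$. Since the strong order
extends the weak one, $f_i(p,t)<_\weak f_i(p,t')$.
\hfill$\Box$
%
%
\subsection{Proof of Theorem \ref{thm:profile} (profile theorem)}
\label{ss:profile}
%
\noindent{\bf Proof of Point 1.}
We embed a grid in $D$ so that its rows go up and its columns go down,
and we sweep it by diagonals. A point of the final diagonal can then be
approached along its row or along its column.
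\\
Let $v=(e,a_1,\ldots,a_k,b_1,\ldots,b_k,c)\in\cC_k$. Reversing all the
orders preserves richness (replace each $u_m$ by $N-1-u_m$) and
exchanges the roles of the $a_\ell$'s and $b_\ell$'s. So we may suppose
$a_1\leq b_1$.
\medskip\\
A. {\em The grid.} Set
$$
R_\ell=2^{c-a_\ell}\ \ ,\ \ A_\ell=2^{c-b_\ell}\ \ ,\ \
R=R_1\ \ ,\ \ A=A_1\ \ ,\ \ M=(2k+2)\,2^{a_1+b_1-c}.
$$
These are positive integers and $A\leq R$. Also $R_{\ell+1}$ divides
$R_\ell$ and $A_{\ell+1}$ divides $A_\ell$. Let
$$
G=\{(i,j,x)\in\bbbn^3:i<A,\ j<2R,\ x<M\},
\mbox{ so that }|G|=(4k+4)\,2^c .
$$
For $g=(i,j,x)\in G$, put
$$
\beta_\ell(g)=(\lfloor j/R_\ell\rfloor,-\lfloor i/A_\ell\rfloor)
\mbox{ for }2\leq\ell\leq k\ \ ,\ \ \beta_{k+1}(g)=(j,-i,x).
$$
For $2\leq\ell\leq k$, an {\em $\ell$-block} is a fibre of
$\beta_\ell$. The only $1$-block is $G$. By divisibility, each
$(\ell+1)$-block is included in an $\ell$-block.
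\\
Order the values of each $\beta_\ell$ lexicographically, and then order
$G$ lexicographically by the $k$-tuples
$(\beta_2(g),\ldots,\beta_{k+1}(g))$. Replacing each entry by its rank
and using richness, we get an injection $z:G\to D$ such that
\begin{equation}\label{eq:embed}
z(g)<_\ell z(g')\ \Leftrightarrow\
g\mbox{ precedes }g'\mbox{ and they are in the same $\ell$-block.}
\end{equation}
Such a $z$ is found from $v$ by search. We have
\begin{equation}\label{eq:corner}
i'\leq i\ \wedge\ j\leq j'\ \wedge\ (i,j)\neq(i',j')\ \Rightarrow\
z(i,j,x)<_1z(i',j',x'),
\end{equation}
because no $\beta_\ell$ decreases from the first point to the second,
and $\beta_{k+1}$ increases.
\medskip\\
B. {\em Windows and capacities.} For $0\leq r<R$, let
$$
W_r=\{z(i,j,x):i+j=r+A-1\}.
$$
For each $i<A$, the integer $j=r+A-1-i$ satisfies $0\leq j<2R$. Hence
$|W_r|=AM=(2k+2)\,2^{a_1}$.
\\
Let $y=z(i,j,x)\in W_r$ and $y'=z(i',j',x')\in W_{r'}$ with $r<r'$, so
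that $i+j<i'+j'$. If $j'\leq j$ then $i<i'$, and (\ref{eq:corner})
gives $y'<_1y$. If $i'\leq i$ then $j<j'$, and (\ref{eq:corner}) gives
$y<_1y'$. Since $<_1$ extends $<_\ell$, we conclude that
$$
y<_\ell y'\ \Rightarrow\ j<j'\ \ \ ,\ \ \
y'<_\ell y\ \Rightarrow\ i<i' .
$$
By (\ref{eq:embed}), a $<_\ell$-chain stays in one $\ell$-block. In
such a block $i$ takes $A_\ell$ values and, if $\ell\geq2$, $j$ takes
$R_\ell$ values. Also, there are only $R_1$ windows. Thus, for all
$\ell$,
$$
\capa(\D_\ell)\leq R_\ell\ \ ,\ \ \capa(\D_\ell^\rev)\leq A_\ell .
$$
C. {\em Lower bounds.}
Apply Lemma \ref{l:window} to the $2k+1$ orders $\D_\ell$,
$\D_\ell^\rev$, $\cE$, with respective thresholds $a_\ell$, $b_\ell$,
$c$, and with $\theta=(2k+1)\,2^{a_1}$. Its hypothesis holds since
$$
\sum_{\ell=1}^k(2^{a_\ell}R_\ell+2^{b_\ell}A_\ell)+2^c
=(2k+1)\,2^c=R\,\theta .
$$
Let $X$ be the set of $d$ in the final window such that $K^D(d)\geq c$
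and, for all $\ell$, $\kmax{\D_\ell}(d)\geq a_\ell$ and
$\kmin{\D_\ell}(d)\geq b_\ell$. The lemma gives
$|X|>AM-\theta=2^{a_1}$.
\medskip\\
D. {\em Upper bounds.}
Let $d$ be any element of the final window. It is computable from $v$
and its position in $G$, so $K^D(d)\leq c+H(v)+O(1)$.
\\
Fix $\ell$ and give $z(i,j,x)$ the label
$(i,\lfloor j/R_\ell\rfloor,x)$. There are
$|G|/R_\ell=(4k+4)\,2^{a_\ell}$ labels, and each occurs at most once in
a window. Given $v$ and a label, output at stage $s$ the point of the
current window with this label, if there is one. These outputs lie in
one $\ell$-block, have the same $i$ and $x$, and have non decreasing
$j$. By (\ref{eq:embed}) and (\ref{eq:corner}) they are
$\D_\ell$-increasing. For the label of $d$ they end with $d$. So
Lemma \ref{l:param} gives
$$
\kmax{\D_\ell}(d)\leq a_\ell+H(v)+O(1).
$$
Now use the labels $(\lfloor i/A_\ell\rfloor,j,x)$, of which there are
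$(4k+4)\,2^{b_\ell}$. The outputs lie in one $\ell$-block, have the
same $j$ and $x$, and have non decreasing $i$. So they are
$\D_\ell^\rev$-increasing, and
$\kmin{\D_\ell}(d)\leq b_\ell+H(v)+O(1)$.
\medskip\\
E. {\em The jump.}
With oracle $\emptyset'$ one computes from $v$ the final window and
then, by Proposition \ref{p:basic}, the set $X$. Since $e\leq a_1$, we
can consider the first $2^e$ elements of $X$. They all satisfy
$\kjump(d)\leq e+H(v)+O(1)$. There are fewer than $2^e$ programs of
length $<e$, so one of them satisfies $\kjump(d)\geq e$. This element
has the required profile.
\hfill$\Box$
\medskip\\
\noindent{\bf Proof of Point 2.}
By Proposition \ref{p:basic}, a bounded change of $\pi(d)$ yields a
tuple which satisfies all conditions of $\cC_k$ except possibly
$c\leq a_1+b_1$. Point 1 of Corollary \ref{cor:half}, whose proof does
not use the present theorem, gives $c\leq a_1+b_1+\log c+O(1)$. Replace
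each coordinate by its minimum with $a_1+b_1$.
\hfill$\Box$
%
%
\subsection{Proof of Theorem \ref{thm:remainder} (remainder theorem)}
\label{ss:remainder}
%
$N_J(n)$ is the number of pairs of words $(p,q)$ with
$J(|p|,|q|)\leq n$. Such words have length at most $n$, so the list of
these pairs is computable from $n$.
\medskip\\
1. Suppose $N_J(n)\leq2^{n+C}$ for all $n$. We can then encode the
pairs $(p,q)$, computably and injectively, by words of length
$J(|p|,|q|)+C$. Given the code of $(p,q)$, wait for a stage $s$ at
which $U^\D_s(p)$ and $U^{\D^\rev}_s(q)$ exist and agree, and output
their value. If $U^\D(p)=U^{\D^\rev}(q)=d$, such a stage exists. The
output is $d$, since the first guess is always $\leq_\D d$ and the
second one is always $\geq_\D d$. Take $p$ and $q$ shortest.
\medskip\\
2. Suppose $N_J(n)/2^n$ is unbounded. Given $k$, search for $n_k$ such
that $N_J(n_k)\geq2^{n_k+3k+3}$, and let
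$$
S_k=\{(p,q):J(|p|+k,|q|+k)\leq n_k\}.
$$
Among the pairs counted by $N_J(n_k)$, at most $2^{n_k+k+2}$ have a
component of length $<k$. The number of the other ones is $4^k|S_k|$.
Hence $|S_k|\geq2^{n_k+k}$.
\\
Let $\prec$ be the length-lexicographic order on words. Search for a
chain of $\D$ with $|S_k|$ elements, and index it by $S_k$ so that
$$
z(p,q)<_\D z(p',q')\ \Leftrightarrow\
q\prec q'\ \vee\ (q=q'\ \wedge\ p'\prec p).
$$
As windows take the singletons $\{z(p,q)\}$, listed by increasing $p$
and, for equal $p$, by increasing $q$. Apply Lemma \ref{l:window} to
the single order $\cE$, with threshold $n_k+k$ and $\theta=1$. The
element $d_k=z(p,q)$ of the final window satisfies
$K^D(d_k)\geq n_k+k$.
\\
Along the list of windows, the points with first index $p$ go up in
$\D$ and the points with second index $q$ go down. Given $k$ and $p$,
output the point of the current window whenever its first index is $p$.
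This approximates $d_k$ from below. In the same way, $k$ and $q$ give
an approximation from above. By Lemma \ref{l:param}, and since
$H(k)=O(\log k)$, for all large $k$ we have
$$
\kmax{\D}(d_k)\leq|p|+k\ \ ,\ \ \kmin{\D}(d_k)\leq|q|+k .
$$
As $J$ is monotone and $(p,q)\in S_k$, it follows that
$$
J(\kmax{\D}(d_k),\kmin{\D}(d_k))\leq n_k\leq K^D(d_k)-k .
$$
So $K^D\leqct J(\kmax{\D},\kmin{\D})$ fails.
\hfill$\Box$
%
%
\section{Complementary results about suprema and infima}
\label{s:complements}
%
\subsection{Suprema and intersections of orders}
%
\begin{prop}
Let $\cP,\cQ_1,\ldots,\cQ_m$ be computable orders on $D$ and let
$\cQ=\bigcap_i\cQ_i$. Then $\kmax{\cP}$ is bounded by a computable
function of $\sup_i\kmax{\cQ_i}$ if and only if $w(\cP|\cQ)<\infty$.
In that case $\kmax{\cP}\leqct2\sum_i\kmax{\cQ_i}$.
\end{prop}
\begin{pf}
Encode $(p_1,\ldots,p_m)$ with $2\sum_i|p_i|+O(1)$ bits. At each stage
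where the guesses $U^{\cQ_i}_s(p_i)$ all exist and agree, output their
value. The outputs are $\cQ$-increasing, and they end with $d$ if
$U^{\cQ_i}(p_i)=d$ for all $i$. With Proposition \ref{p:basic} this
gives
$$
\sup_i\kmax{\cQ_i}\leqct\kmax{\cQ}\leqct2\sum_i\kmax{\cQ_i}.
$$
Now apply Corollary \ref{cor:equiv}.
\qed\end{pf}
%
\subsection{There is no dichotomy for $\inf(\kmax{\cP},\kmin{\cP})$}
%
Let $I=\inf(\kmax{\cP},\kmin{\cP})$. If $\cQ$ extends $\cP$, then
either $I\leqct\kmax{\cQ}$ or $I$ has no computable bound in terms of
$\kmax{\cQ}$. This follows from Corollary \ref{cor:nested} and the
third hierarchy theorem of \cite{fg}, which gives the second
alternative under $(*)$. For general pairs, intermediate growth rates
occur.
\begin{thm}\label{thm:inf}
Let $g:\bbbn\to\bbbn$ be computable and strictly increasing. There are
computable orders $\cP,\cQ$ on $\bbbn$ and a constant $c$ such that
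\begin{enumerate}
\item[i.]
$I(d)\leq g(\kmax{\cQ}(d)+c)$ for all $d$,
\item[ii.]
for all $n$ there is $d$ with $\kmax{\cQ}(d)\leq n+c$ and
$I(d)\geq g(n)-c$,
\item[iii.]
$(\bbbn,<_\cP,<_\cQ)$ is isomorphic to a pair of computable orders for
which $I\leqct\kmax{\cQ}$.
\end{enumerate}
\end{thm}
The proof exploits a known phenomenon: splitting a sequence into
monotone subsequences may need many more parts on-line than off-line
(cf. Di Stefano, Krause, L\"ubbecke \& Zimmermann, 2008
\cite{distefano}).
\begin{pf}
A. {\em Zigzags.}
A zigzag is a finite sequence of points $u_0,\ldots,u_m$ in which each
point but the last is marked {\em low} or {\em high}. For $i<j$ we put
$u_i<_\cQ u_j$. We also put $u_i<_\cP u_j$ if $u_i$ is low, and
$u_j<_\cP u_i$ if $u_i$ is high. Thus $\cP$ lists the low points in
order, then $u_m$, then the high points in reverse order. Our structure
is a disjoint union of zigzags, points of different zigzags being
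incomparable in both orders.
\medskip\\
B. {\em Construction.}
Let $(\phi_e)$ be a standard enumeration of the partial computable
functions $\words\times\bbbn\to\bbbn$. For $p=0^e1q$ let $E_p$ be the
range of $\phi_e(q,\cdot)$, and let $E_p$ be empty for other words $p$.
Each $p$ owns two {\em tickets}, $(p,\mbox{low})$ and
$(p,\mbox{high})$. Each ticket can be used once in the whole
construction. At stage $s$ we do the following.
\begin{itemize}
\item
For the $s$-th binary word $x$, create a one-point zigzag $Z_x$ and
declare it {\em open}.
\item
Create one further zigzag and declare it {\em closed}. This is done so
that every possible sequence of marks occurs at infinitely many stages.
\item
Close each open $Z_x$ for which $K(x)<|x|$ is witnessed within $s$
steps.
\item
Treat in turn each open $Z_x$, with last point $u$. Look for an unused
ticket $(p,\mu)$ such that $|p|<g(|x|)$ and $u$ has appeared in $E_p$
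within $s$ steps. If there is one, use the first such ticket, give $u$
the mark $\mu$ and append a new last point to $Z_x$.
\end{itemize}
Points are named $0,1,2,\ldots$ in order of creation. The relations
between two points are fixed when the later one is created, so $\cP$
and $\cQ$ are computable.
\\
By counting tickets, the $Z_x$'s with $|x|=n$ contain together at most
$2^n+2^{g(n)+1}\leq2^{g(n)+2}$ points. Describe such a point by its
rank of creation among them, written with exactly $g(n)+2$ bits. The
length of this description determines $n$. Hence
\begin{equation}\label{eq:zig}
I(d)\leq K(d)+O(1)\leq g(|x|)+O(1)\ \mbox{ for all }d\in Z_x .
\end{equation}
C. {\em Proof of i.}
Let $p$ be a shortest program with $U^\cQ(p)=d$. All its guesses lie in
the zigzag of $d$.
\\
Suppose this zigzag is eventually closed. Given $p$, find the zigzag
from the first guess, wait until it is closed, and count its last point
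as low. The low guesses of $p$ are $\cP$-increasing and its high
guesses are $\cP^\rev$-increasing. One of these two sequences ends with
$d$. So $I(d)\leq|p|+O(1)$.
\\
Otherwise $d\in Z_x$ with $K(x)\geq|x|$. The first guess of $p$
determines $x$, so $|x|\leq|p|+O(1)$, and we use (\ref{eq:zig}). In
both cases i follows, because $n\leq g(n)$ and $g(n)+m\leq g(n+m)$.
\medskip\\
D. {\em Proof of ii.}
Choose $x$ of length $n$ with $K(x)\geq n$. Then $Z_x$ stays open
forever. It is finite, and we let $d$ be its last point. Following the
growth of $Z_x$ shows that $\kmax{\cQ}(d)\leq n+O(1)$.
\\
Fix $e$ such that $U^\cP=\max^\cP\phi_e$. Suppose that $U^\cP(q)=d$ and
that $p=0^e1q$ has length $<g(n)$. Then $d$ is the $\cP$-greatest
element of $E_p$. Since $d$ is never marked, the ticket
$(p,\mbox{high})$ must have been used on some other point $u\in E_p$.
From $u<_\cP d$ we get $u\in Z_x$. But the high points of $Z_x$ are
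above its last point, a contradiction. Hence
$\kmax{\cP}(d)\geq g(n)-e-1$. The same argument with low tickets gives
$\kmin{\cP}(d)\geq g(n)-O(1)$.
\medskip\\
E. {\em Proof of iii.}
The structure consists of infinitely many copies of every zigzag.
Performing only the second item of each stage gives an isomorphic
computable structure in which all zigzags are closed. There, the first
case of C applies to every $d$.
\qed\end{pf}
With $g(n)=2n$, we see that the truth of $I\leqct\kmax{\cQ}$ depends on
the computable presentation. So this relation admits no purely
order-theoretic criterion like that of Corollary \ref{cor:equiv}.
%
%
\end{document}
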